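# Two-point patterns on curves of finite type: a proof by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruce and Pramanik proved that if a smooth curve $\Gamma\subset\mathbb R^d$ has type $N$ at the origin, then every Borel set of Hausdorff dimension greater than $d-\varepsilon_N$ contains two distinct points whose difference lies on $\Gamma$. We give a short proof. A weighted average of the arcs of $\Gamma$ over all small scales has a positive cosine transform, and so any measure of finite energy detects the pattern. The proof gives $\varepsilon_N=1/(400N^3)$. A refinement gives $\varepsilon_N=c_d/N$, which is the optimal order in $N$.

## 1. Introduction

Fix $d\ge2$. A smooth map $\Phi$ from a compact interval to $\mathbb R^d$ has *type $N$* at $t_0$ if $N$ is the least integer such that $\Phi'(t_0),\dots,\Phi^{(N)}(t_0)$ span $\mathbb R^d$. A smooth curve $\Gamma$ has *finite type at the origin* if it contains the image of such a map with $\Phi(t_0)=0$. The least possible $N$ is then its *type*.

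### Known results

Kuca, Orponen and Sahlsten [KOS] proved that compact planar sets of dimension close to $2$ contain a pair $x,\ x+(t,t^2)$ with $t\neq0$. Bruce and Pramanik extended this to all curves of finite type.

**Theorem** ([BP, Theorems 1.1 and 1.5]). *For each $N\ge d$ there is $\varepsilon_N>0$ such that $(\Gamma\setminus\{0\})\cap(K-K)\ne\emptyset$ for every smooth curve $\Gamma\subset\mathbb R^d$ of type $N$ at the origin and every Borel set $K\subseteq\mathbb R^d$ with $\dim_H K>d-\varepsilon_N$.*

Their proof gives an $\varepsilon_N$ that is superexponentially small in $N$. They also show that $\varepsilon_N$ cannot exceed $(d-1)/N$ [BP, §4.2].

Both proofs construct a special measure. One finds an anisotropic box in which $K$ has nearly maximal anisotropic Hausdorff content. One then puts Frostman measures on its sub-boxes, reweights them, and rescales, to obtain a measure with a *spectral gap*. Finally, a configuration integral is split into a main term, estimated by a covering argument, and errors from several frequency ranges.

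Later work on three-point patterns uses the same construction [Z, CLS]. For polynomial progressions on the line, [KO] instead uses energy pigeonholing under a Hausdorff content hypothesis. I know of no proof of the theorem above other than that in [BP].

### What is new

**Theorem 1.** *Let $N\ge d\geq 2$. Let $\Phi\in C^{N+1}([0,1];\mathbb R^d)$ satisfy $\Phi(0)=0$, and suppose that $\Phi'(0),\dots,\Phi^{(N)}(0)$ span $\mathbb R^d$. If $K\subseteq\mathbb R^d$ is Borel and*
$$\dim_H K>d-\frac1{400N^3},$$
*then $x-y=\Phi(t)\neq0$ for some $x,y\in K$ and $t\in(0,1]$.*

This contains the Bruce–Pramanik theorem, including the uniformity of $\varepsilon_N$: apply it to $t\mapsto\Phi(t_0+ht)$ for a suitable $h\ne0$.

The main contribution is the proof, which is complete in Section 2. It works with an arbitrary measure of finite energy on $K$. It uses no Hausdorff content, anisotropic Frostman lemma, blow-up, spectral gap or covering lemma, and no normal form for the curve.

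Two complements follow, and neither is needed for Theorem 1. Section 3 obtains the optimal order $\varepsilon_N=c_d/N$. Section 4 gives an elementary proof of the converse statements of [BP].

### The idea and its sources

Fix a frequency $\xi$. The function $\cos(\xi\cdot\Phi(t))$ is positive up to some scale $t\approx\rho(\xi)$ and oscillates beyond it. Against the weight $t^{a-1}\,dt$, the first range contributes about $\rho^a/a$ and the second only $O(\rho^a)$. For small $a$ the total is therefore positive for every $\xi$. It also decays like a power of $|\xi|$, so it can be integrated against $|\widehat\mu|^2$ for a fractal measure $\mu$.

One-sided Fourier bounds for measures on a set of forbidden differences are a classical tool, as in the Kamae–Mendès France proof of the Furstenberg–Sárközy theorem [KM]. Bardestani and Mallahi-Karai [BM] used such a bound, with the weight $dt/t$ on a polynomial curve, for sets of positive density. Splitting at the scale where the phase has size one is familiar from Stein and Wainger [SW]. The observation here is that a small power weight gives exact positivity and power decay at the same time.

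### Quoted facts

Write $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$. The proof quotes two textbook facts, both of which are also used in [BP].

**(E) Energy** [M, Theorems 2.8 and 3.10]. If $0<\varepsilon<d$ and $K\subseteq\mathbb R^d$ is Borel with $\dim_HK>d-\varepsilon$, then there is a probability measure $\mu$ with compact support contained in $K$ such that
$$\int|\widehat\mu(\xi)|^2|\xi|^{-\varepsilon}\,d\xi<\infty.$$

**(V) Van der Corput's lemma** [G, Proposition 2.6.7]. If $k\ge2$ and $h$ is a real $C^k$ function with $|h^{(k)}|\ge\Lambda>0$ on a bounded interval $J$, then
$$\Big|\int_Je^{ih(s)}\,ds\Big|\le 12k\,\Lambda^{-1/k}.$$

The particular constant $12k$ affects only the numerical value of $\varepsilon_N$.

## 2. Proof of Theorem 1

Let $J=[\frac15,\frac25]$. For $0<R\le1$ and $\xi\in\mathbb R^d$, consider the average
$$F(R,\xi)=5\int_J\cos\big(\xi\cdot\Phi(Rs)\big)\,ds .$$

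### Step 1. One scale

**Lemma.** *Let $A=100N$ and $b=1/N$. There are $c>0$ and $T\in(0,1]$, depending on $\Phi$, such that $\Phi$ has no zero in $(0,T]$ and the following holds. For each $\xi\ne0$ there is $\rho\in(0,T]$ with $c|\xi|\rho^N\le1$ and*
$$F(R,\xi)\ge\tfrac12\quad(0<R\le\rho),\qquad\quad |F(R,\xi)|\le A(\rho/R)^b\quad(\rho<R\le T).$$

*Proof.* For $\xi\neq0$ put
$$\lambda(R)=\max_{1\le k\le N}|\xi\cdot\Phi^{(k)}(0)|\,R^k .$$
Since the derivatives span $\mathbb R^d$, there is $c>0$, independent of $\xi$, such that $\lambda(R)\ge c|\xi|R^N$ for $R\le1$. Choose $T\le1$ so small that $T\sup|\Phi^{(N+1)}|\le c$ and $\Phi$ has no zero in $(0,T]$. The latter is possible because some derivative of $\Phi$ at $0$ is nonzero.

Fix $R\le T$, and write $\lambda=\lambda(R)$ and $\xi\cdot\Phi(Rs)=\lambda g(s)$. Then
$$g(0)=0,\qquad\max_{1\le k\le N}|g^{(k)}(0)|=1,\qquad |g^{(N+1)}|\le1\ \text{ on }[0,1].$$
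By Taylor's theorem,
$$|g^{(j)}(s)-g^{(j)}(0)|\le e^s-1<\tfrac12\qquad(s\in J,\ 0\le j\le N).$$
So throughout $J$ we have $|g|\le\frac12$, $|g''|\le\frac32$, and $|g^{(k)}|\ge\frac12$ for one fixed $k\in\{1,\dots,N\}$.

If $\lambda\le1$, then $F(R,\xi)\ge\cos\frac12>\frac12$.

Suppose $\lambda\ge1$. If $k\ge2$, then (V) bounds $|\int_Je^{i\lambda g}|$ by $12k(2/\lambda)^{1/k}\le17N\lambda^{-1/N}$. If $k=1$, integration by parts bounds it by
$$\frac1\lambda\Big(2+2+\int_J\frac{|g''|}{|g'|^2}\Big)\le\frac6\lambda .$$
In both cases $|F(R,\xi)|\le A\lambda^{-b}$.

Let $\rho$ be the largest $R\in(0,T]$ with $\lambda(R)\le1$. Then $c|\xi|\rho^N\le1$, and $\lambda(R)\le1$ for all $R\le\rho$. If $\rho<R\le T$, then $\lambda(\rho)=1$, and $\lambda(R)\ge R/\rho$ because $\lambda(R)/R$ is nondecreasing. The lemma follows. ∎

### Step 2. Averaging over scales

Put
$$a=\frac b{4A},\qquad\varepsilon=\frac aN=\frac1{400N^3}.$$
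Fix $\xi\ne0$. By the lemma, and since $a\le b/4$,
$$\frac{\rho^a}{2a}\le\int_0^\rho F(R,\xi)R^{a-1}\,dR\le\frac{\rho^a}a,\qquad\quad
\int_\rho^T|F(R,\xi)|R^{a-1}\,dR\le\frac{A\rho^a}{b-a}\le\frac{\rho^a}{3a}.$$
Also $\rho^a\le(c|\xi|)^{-\varepsilon}$. Hence, for every $\xi\neq0$,
$$\int_0^TF(R,\xi)R^{a-1}\,dR>0,\qquad\quad\int_0^T|F(R,\xi)|R^{a-1}\,dR\le\frac2a\,(c|\xi|)^{-\varepsilon}.\tag{1}$$

### Step 3. Finding the pattern

Let $\mu$ be a measure on $K$ given by (E). By (1), the function $|\widehat\mu(\xi)|^2F(R,\xi)R^{a-1}$ is integrable on $(0,T]\times\mathbb R^d$. Its integral is strictly positive, again by (1), since $\widehat\mu\ne0$ near the origin. By Fubini's theorem there is a scale $R\in(0,T]$ such that
$$I:=\int|\widehat\mu(\xi)|^2F(R,\xi)\,d\xi$$
converges absolutely and $I>0$.

For $\delta>0$ let
$$G_\delta(z)=\int e^{iz\cdot\xi-\delta|\xi|^2}\,d\xi=(\pi/\delta)^{d/2}e^{-|z|^2/(4\delta)}.$$
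Expanding $|\widehat\mu|^2$ as a double integral gives
$$\int|\widehat\mu(\xi)|^2F(R,\xi)e^{-\delta|\xi|^2}\,d\xi=5\int_J\iint G_\delta\big(\Phi(Rs)-(x-y)\big)\,d\mu(x)\,d\mu(y)\,ds .$$
As $\delta\to0$, the left side tends to $I>0$ by dominated convergence. If the compact sets $\Phi(RJ)$ and $\operatorname{supp}\mu-\operatorname{supp}\mu$ were disjoint, they would be a positive distance apart, and the right side would tend to $0$.

Hence $x-y=\Phi(Rs)$ for some $x,y\in K$ and $s\in J$. This vector is nonzero because $0<Rs\le T$. Theorem 1 is proved. ∎

## 3. Complement: the optimal order in $N$

**Theorem 2.** *For smooth $\Phi$, the constant $1/(400N^3)$ in Theorem 1 can be replaced by $c_d/N$, where $c_d>0$ depends only on $d$.*

Together with the upper bound in [BP, §4.2], this shows that the best $\varepsilon_N$ lies between $c_d/N$ and $(d-1)/N$.

*Proof.* Replace $F$ by
$$F(R,\xi)=\int_0^1\cos\big(\xi\cdot\Phi(Re^{-u})\big)\,du .$$
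We prove the lemma for this $F$, with constants $A\ge1$ and $b\in(0,1]$ depending only on $d$. Steps 2 and 3 then apply to this average in the same way and give $\varepsilon=b/(4AN)$. Below, $C$ denotes constants that may depend on $\Phi$ but not on $\xi$.

*An exponential model.* Let $n_1<\dots<n_d\le N$ be the indices $k$ at which the span of $\Phi'(0),\dots,\Phi^{(k)}(0)$ grows. In the basis $v_i=\Phi^{(n_i)}(0)/n_i!$, the coordinates of $\Phi$ have the form $t^{n_i}+t^{n_i+1}\psi_i(t)$ with $\psi_i$ smooth. Fix $\xi\neq0$, let $\eta_i=\xi\cdot v_i$, and define for $u\ge0$
$$f(u)=\xi\cdot\Phi(e^{-u}),\qquad P(u)=\sum_i\eta_ie^{-n_iu},\qquad S(u)=\sum_i|\eta_i|e^{-n_iu},$$
$$L(u)=\max_{2\le k\le d+1}|P^{(k)}(u)|,\qquad M(u)=\max_{[u,u+1]}|P| .$$

We have $S\le CL$ by the invertibility of a Vandermonde matrix, and $S\le CM$ by the linear independence of the exponentials on $[0,1]$. Moreover, $|(f-P)^{(k)}(u)|\le Ce^{-u}S(u)$ for $0\le k\le d+1$, and $S$ is decreasing. So for a large $U$, independent of $\xi$,
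$$|(f-P)^{(k)}(v)|\le\tfrac12e^{-(v-u)}\min\{L(u),M(u)\}\qquad(v\ge u\ge U,\ 0\le k\le d+1).\tag{2}$$
Put $T=e^{-U}$, increasing $U$ if necessary so that $\Phi$ has no zero in $(0,T]$.

*A bound independent of the exponents.* We claim that
$$|f(v)|\le4^{d+1}e^{-(v-u)/2}L(u)\qquad(v\ge u\ge U).\tag{3}$$
Fix $u$, and write $\|Q\|=\sup_{v\ge u}e^{(v-u)/2}|Q(v)|$. Define $Q_0=P''$ and $Q_i=Q_{i-1}+Q_{i-1}'/n_i$. Then $Q_d=0$, and $|Q_i(u)|\le2^iL(u)$ for $i<d$. Solving for $Q_{i-1}$ gives
$$Q_{i-1}(v)=e^{-n_i(v-u)}Q_{i-1}(u)+n_i\int_u^ve^{-n_i(v-z)}Q_i(z)\,dz .$$
Since $n_i/(n_i-\frac12)\le2$, it follows that
$$\|Q_{i-1}\|\le2^{i-1}L(u)+2\|Q_i\|.$$
Thus $\|P''\|\le4^dL(u)/3$. Integrating twice from $+\infty$ gives $\|P\|\le4^{d+1}L(u)/3$. Combining this with (2) for $k=0$ proves (3).

*The scale $\rho$.* Let $w\ge U$ be least such that $|f|\le1$ on $[w,\infty)$, and put $\rho=e^{-w}$. For $R\le\rho$ we have $F(R,\xi)\ge\cos1>\frac12$. By (2), $M(w)\le1+\frac12M(w)$, so $M(w)\le 2$. Hence $|\xi|\rho^N\le CS(w)\le C$, which is the required bound on $\rho$.

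*Decay.* For $\rho<R<e\rho$ the bound $|F|\le1$ suffices. Suppose $e\rho\le R\le T$. Then $w>U$, so $|f(w)|=1$. Also
$$F(R,\xi)=\int_W\cos f,\qquad W=[\log(1/R),\,1+\log(1/R)]\subseteq[U,w].$$
Taking $v=w$ in (3) gives
$$L(u)\ge4^{-d-1}\Big(\frac R{e\rho}\Big)^{1/2}\qquad(u\in W).$$

Each function $P^{(k)}\pm P^{(j)}$ is a linear combination of $d$ real exponentials. By Rolle's theorem it either vanishes identically or has at most $d-1$ zeros. So $W$ splits into at most $d^3$ intervals, on each of which $L=|P^{(k)}|$ for one fixed $k\in\{2,\dots,d+1\}$. On such an interval $|f^{(k)}|\ge L/2$, by (2) with $v=u$. Applying (V) on each interval gives
$$|F(R,\xi)|\le A\,(\rho/R)^{1/(2d+2)},$$
with $A$ depending only on $d$. ∎

## 4. Complement: the converse

Theorems 1.3 and 1.4 of [BP] show that finite type is also necessary for graphs and for polynomial curves. The counterexamples there are Hölder graphs obtained from Kahane's theorem on Gaussian processes. An explicit self-affine set of Bedford–McMullen type serves the same purpose.

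**Proposition 3.** *Let $\Gamma\ni0$ be a smooth graph $\{(t,\Psi(t))\}$ or a polynomial curve, over a compact interval. If $\Gamma$ is not of finite type at the origin, then there are compact sets $K$ of dimension arbitrarily close to $d$ with $(\Gamma\setminus\{0\})\cap(K-K)=\emptyset$.*

*Proof.* Fix an integer $q\ge d$. For $m\in\{0,\dots,2^{q-1}-1\}$, let $\beta(m)\in\{0,1\}^{d-1}$ list the last $d-1$ binary digits of $m$. Let $E$ be the compact set of all points
$$x=\sum_{k\ge1}\big(2m_k2^{-qk},\ \beta(m_k)2^{-k}\big),\qquad m_k\in\{0,\dots,2^{q-1}-1\}.$$
If the sequences defining $x$ and $y$ first differ at index $k$, then $|x_1-y_1|\ge2^{-qk}$ and $|x-y|\le2\sqrt d\,2^{-k}$. Therefore
$$|z_1|\ge(2\sqrt d)^{-q}|z|^q\qquad(z\in E-E).\tag{4}$$

Choose the $m_k$ independently and uniformly. Outside a null set, the dyadic cube of side $2^{-qn}$ containing $x$ determines $m_1,\dots,m_n$ and $\beta(m_{n+1}),\dots,\beta(m_{qn})$. So each such cube has probability at most $2^{-d(q-1)n}$. The mass distribution principle gives $\dim_HE\ge d-d/q$.

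By hypothesis, some unit vector $u$ is orthogonal to all derivatives of the given parametrization of $\Gamma$ at a parameter mapped to $0$. In the polynomial case, $u\cdot\gamma=0$ on $\Gamma$. In the graph case, Taylor's theorem and $|t|\le|(t,\Psi(t))|$ give $|u\cdot\gamma|\le C_q|\gamma|^{q+1}$ on $\Gamma$. After a rotation we thus have $|\gamma_1|\le C_q|\gamma|^{q+1}$ on $\Gamma$ in both cases.

For $0<r\le1$, the set $K=rE$ also satisfies (4). A nonzero $\gamma\in\Gamma\cap(K-K)$ would give
$$(2\sqrt d)^{-q}\le C_q|\gamma|\le C_q\,r\operatorname{diam}E,$$
which is false for small $r$. Since $q$ is arbitrary, the proposition follows. ∎
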